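# All-Order Renormalization of the Gauge Invariant Non-Commutative $p^{-2}$ $U(1)$ Model with Higher Covariant Derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blaschke, Rofner and Sedmik found one-loop difficulties in the non-commutative gauge model built on the operator $F(D^2\tilde D^2)^{-1}F$. We show that these difficulties are fatal for that model, and that they can be cured without giving up gauge invariance. In the original model the two-loop gauge boson self-energy has a non-local infrared divergence, which we compute and which no local counter terms remove. If a term $F(-D^2)^nF$ with $n\ge5$ is added, the model becomes renormalizable and infrared finite to all orders. Finitely many local counter terms suffice, and the Slavnov–Taylor identity holds without any breaking.

## 1 Introduction

On Moyal space, the phases that make non-planar graphs ultraviolet (UV) finite also make them singular at small momenta. Iterating such graphs produces infrared (IR) divergences [1, 2]. For scalar fields this UV/IR mixing is overcome by the oscillator term of Grosse and Wulkenhaar [3], or by the translation invariant $1/p^2$ term of Gurau, Magnen, Rivasseau and Tanasa [4].

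We work on Euclidean $\mathbb R^4_\theta$ with $\theta_{\mu\rho}\theta_{\rho\nu}=-\theta^2\delta_{\mu\nu}$ and $\theta\neq0$, and put $k\wedge p=k_\mu\theta_{\mu\nu}p_\nu$. The graded star commutator is written as $Y\times Z=-i[Y,Z]_\star$. In momentum space it gives a factor $\pm2\sin(k\wedge p/2)$. Let

$$D_\mu=\partial_\mu+gA_\mu\times{},\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+gA_\mu\times A_\nu,\qquad\Delta=-D^2 .$$

With $\tilde D_\mu=\theta_{\mu\nu}D_\nu$ one has $D^2\tilde D^2=\theta^2\Delta^2$. We study the action

$$S_{\rm inv}=\frac14\int d^4x\,F_{\mu\nu}\,f(\Delta)F_{\mu\nu},\qquad f(x)=1+\frac{m^4}{x^2}+\Big(\frac{x}{M^2}\Big)^n,\qquad m>0. \tag{1.1}$$

For $M=\infty$ this is the $1/p^2$ gauge model proposed in [5] and localized in [6, 7]. Vilar et al. [6] argued algebraically for its renormalizability. Blaschke, Rofner and Sedmik [8] computed the one-loop two-point functions and could not absorb their singularities. They also found chains of auxiliary lines with growing IR singularities, but expected these to cancel against ghosts. Later work implemented the damping by a term that breaks gauge invariance softly, and was carried out at one loop [9, 10]. The reviews [11] list all-order renormalizability of Yang–Mills type models on $\mathbb R^4_\theta$ as an open problem.

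We prove that the cancellation expected in [8] fails at two loops, and that for finite $M$ and $n\ge5$ the model (1.1) is renormalizable to all orders. For $n=6$ the additional operator is $(D^2\tilde D^2)^3$. Thus the freedom to insert powers of $D^2\tilde D^2$, which [8] identified as the origin of the difficulties, also supplies a cure.

Several tools are borrowed. Higher covariant derivatives are due to Slavnov and to Lee and Zinn-Justin [12]. That divergences beyond one loop are the dangerous ones on Moyal space was argued in [13]. Representing non-planar singularities by extra propagators goes back to [1]. We also use flow equations [17], and the form of the Slavnov–Taylor identity with momentum cutoffs [18].

Section 2 defines the model and states the results. Section 3 treats one-loop subgraphs, Section 4 treats higher loops, and Section 5 contains a discussion.

## 2 The localized model

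### 2.1 Construction

We use the auxiliary two-forms of [7, 8], collected in $X=(B,\bar B,\psi,\bar\psi)$, and the Landau gauge:

$$S=\int\Big[\tfrac14F\Big(1+\frac{\Delta^n}{M^{2n}}\Big)F+\tfrac{m^2}2(B+\bar B)F-\bar B\Delta^2B+\bar\psi\Delta^2\psi+b\,\partial\!\cdot\! A-\bar c\,\partial\!\cdot\! Dc+t^{IJ}_{\mu\nu}D_\mu X^ID_\nu X^J\Big]. \tag{2.1}$$

For $t=0$, integrating out $X$ gives the gauge-fixed form of (1.1). The constant tensor $t=\sum_{N\ge1}g^Nt_N$ is a gauge invariant counter term. It will be fixed by an IR normalization condition, like the mass counter term of massless $\phi^4$ theory.

We write $S=S_0+V$, where $S_0$ is the quadratic part at $t=0$, and denote a generic field by $\Phi$.

### 2.2 Feynman rules

Let $C$ be the matrix of propagators and $\pi_{\mu\nu}(k)=\delta_{\mu\nu}-k_\mu k_\nu/k^2$. The gauge boson propagator is

$$G_{\mu\nu}(k)=\frac{\pi_{\mu\nu}(k)}{k^2f(k^2)} .$$

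It is $O(k^2)$ for small $k$ and $O(k^{-2n-2})$ for large $k$. The propagators of $B$ and $\bar B$ follow from the shift

$$B=B'+\frac{m^2}{2k^4}\,dA,\qquad\bar B=\bar B'+\frac{m^2}{2k^4}\,dA,\qquad\langle B'\bar B'\rangle=-\frac1{k^4}, \tag{2.2}$$

where $(dA)_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$ and the primed fields are uncorrelated with $A$. The propagators $\langle\psi\bar\psi\rangle$, $\langle c\bar c\rangle$ and $\langle bA\rangle$ are homogeneous of degrees $-4$, $-2$ and $-1$.

Fix a unit of momentum and a smooth, radial, non-increasing function $\rho$, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. We regularize by replacing $C$ with $\eta C$, where

$$\eta(k)=\rho(k/\Lambda)-\rho(k/\varepsilon)=\big[\rho(k/\Lambda)-\rho(k)\big]+\big[\rho(k)-\rho(k/\varepsilon)\big].$$

Lines carrying the first bracket are called *hard*, and lines carrying the second are called *soft*. Constants implied by $\lesssim$ are independent of $\varepsilon$ and $\Lambda$. We write $\langle p\rangle=(1+\sum_ip_i^2)^{1/2}$, and $\ell(x)$ stands for some power of $2+|\ln x|$.

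We also need vertices $\int\Omega^\Phi s\Phi$, where $s$ is the BRST operator defined below. Assign the weights

| field | $A$ | $X$ | $c$ | $\bar c,\ b$ | $\Omega^\Phi$ |
|---|---|---|---|---|---|
| $w$ | $1$ | $n$ | $0$ | $2n+2$ | $2n+4-w(\Phi)$ |

By inspection, a propagator $C_{ab}$ has UV degree at most $w_a+w_b-2n-4$, and a vertex has degree at most $2n+4-\sum w$. A connected graph with $L$ loops therefore has degree

$$\omega\le4-2n(L-1)-\sum_{\rm legs}w . \tag{2.3}$$

The only Feynman rules with an odd number of ends of type $X$ or $\Omega^X$ are the mixed propagators $AB$, $A\bar B$ and the vertices $BAA$, $\bar BAA$. The degree of each lies $n+2$ below the bound just given.

### 2.3 Symmetries

The action (2.1) is exactly invariant under the nilpotent transformation

$$sA=Dc,\qquad sc=-\tfrac g2\,c\times c,\qquad s\bar c=b,\qquad sb=0,\qquad sX=-g\,c\times X .$$

We give $X$ ghost number zero. The softly broken doublet symmetry of [6, 8] is not needed. The action and the cutoffs are also invariant under the parity $x\to-x$, $A\to-A$, which preserves $\theta_{\mu\nu}$.

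Let $V_J$ couple sources to $A$, $c$, $\partial\bar c$, $\partial b$, $sA$ and $sc$. The sources have smooth, compactly supported Fourier transforms. The *Green functions* are the terms of the connected generating functional that are multilinear in the sources. The Slavnov–Taylor identity is $\langle sV_J\rangle=0$, with the expectation taken in the presence of the sources.

Let $V_{\rm tot}=V+V_{\rm ct}+V_J$, where $V_{\rm ct}$ contains further counter terms, and define

$$s_\chi=\int_k\chi(k)\,(s\Phi)(k)\,\frac{\delta}{\delta\Phi(k)} .$$

Gaussian integration by parts gives $\langle sS_0+s_\eta V_{\rm tot}\rangle=0$. The Jacobian term vanishes because it contains $\sin(k\wedge0)$. Since $sS_0=-sV$, we obtain

$$\langle sV_J\rangle=\langle s_{1-\eta}V_{\rm tot}-sV_{\rm ct}\rangle . \tag{2.4}$$

Graphically, $s_\chi V_{\rm tot}$ is a vertex $\Omega^\Phi s\Phi$ whose $\Omega^\Phi$ leg is joined to a $\Phi$ leg by a *marked line* with propagator $\chi$. Equation (2.4) contains a hard marked line $1-\rho(k/\Lambda)$ and a soft marked line $\rho(k/\varepsilon)$. A marked line has degree $0$, so (2.3) still holds. The legs of a graph containing it have total ghost number $+1$.

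### 2.4 Results

**Theorem 1.** *Let $0<M<\infty$ and $n\ge5$. There are a series $t$ and a counter term $V_{\rm ct}$, made of integrated star monomials with $E$ fields $A$ and at most $4-E$ derivatives, such that at every order in $g$:*

1. *all Green functions, and $t$ itself, converge as $(\varepsilon,\Lambda)\to(0,\infty)$;*
2. *the limits satisfy the Slavnov–Taylor identity;*
3. *the divergent part of $V_{\rm ct}$ is $g^2\big(z_1\Lambda^2\int A^2+z_2\ln\Lambda\int F^2\big)$, with constants $z_1,z_2$ independent of $g$.*

For the second result, let $\Gamma^{(2)}$ be the matrix of one-particle irreducible (1PI) two-point functions at two loops. Write the transverse part of $(C\Gamma^{(2)}C)_{AA}$ as $G\Pi G$. As in [8], $\Pi$ thus includes the graphs with external $B$ and $\bar B$ legs.

**Theorem 2.** *Let $M=\infty$ and $t=0$. At each loop order allow as counter terms any finite set of integrated star monomials in all fields, of any dimension. Let the one-loop coefficients have the form $z(\Lambda)+O(1)$, uniformly in $\varepsilon$ and $\Lambda$, and let the two-loop coefficients be arbitrary. If $\Pi$ has a limit as $\Lambda\to\infty$, then for $q\neq0$ and $\varepsilon\to0$ this limit satisfies*

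$$\pi_{\mu\nu}(q)\Pi_{\mu\nu}(q)=\frac{c_\rho\,g^4m^8\theta^2}{96\pi^4}\,\frac{q^4}{q^4+m^4}\,\frac{\ln(1/\varepsilon)}{\varepsilon^2}+\frac{Z_\varepsilon(q)}{(q^2)^5}+O(\varepsilon^{-2}). \tag{2.5}$$

*Here $c_\rho=\int_1^\infty(1-\rho(x))^2x^{-3}dx>0$, and $Z_\varepsilon$ is a polynomial of degree bounded independently of $\varepsilon$. In particular, no such counter terms give $\Pi$ a limit as $\varepsilon\to0$.*

Until Section 4.4 we assume the hypotheses of Theorem 1.

## 3 One-loop calculations

### 3.1 Critical cycles

A *cycle* is a 1PI one-loop graph made of hard lines, vertices of $V$, and possibly the hard marked line with its vertex. It is *critical* if its legs are $E\le6$ gauge fields, together with one $c$ if it contains the marked line. We then put $\omega=4-E\ge-2$.

Expanding the sines turns a critical cycle $\gamma$ into a sum of ribbon graphs with two faces. By Filk's rules [14], each has the amplitude

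$$\varphi(p)\int d^4l\;e^{il\wedge P}I(l,p).$$

Here $l$ is the momentum of a chosen line, $p$ denotes the leg momenta, and $P$ is the total momentum entering one face. The factor $\varphi$ is the product of the Moyal phases of the two faces. The ribbon graph is *planar* if one face has no legs, so that $P=0$. Everything that depends on the choice of the line and its orientation is understood to be averaged over these choices.

For $|l|\ge6\langle p\rangle$ we have

$$|\partial_l^a\partial_p^rI|\lesssim|l|^{\omega-4-a-r}. \tag{3.1}$$

Let $I_j$ be the term of degree $j$ in the Taylor series of $I$ at $p=0$. It vanishes for $|l|<1$ and satisfies $|\partial_l^aI_j|\lesssim|p|^j|l|^{\omega-4-j-a}$. Define

$$T_\gamma=\varphi\sum_{j=0}^{\omega+2}H_j,\qquad H_j=\rho(P)\int d^4l\,\Big[e^{il\wedge P}-\sum_{0\le a<j-\omega}\frac{(il\wedge P)^a}{a!}\Big]I_j(l,p). \tag{3.2}$$

Each $H_j$ is a polynomial in $p$ whose coefficients are functions of $P$. At $P=0$ the terms with $j>\omega$ vanish, and $T_\gamma$ is the usual Taylor subtraction of degree $\omega$. Finally put

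$$\kappa_\gamma=1-\rho\Big(\frac l{6\langle p\rangle}\Big),\qquad R_\gamma(p)=\varphi\int d^4l\;e^{il\wedge P}\kappa_\gamma I-T_\gamma .$$

**Lemma 1.** *For $r\le2$, every coefficient $H(P)$ of $H_j$, and the function $R_\gamma$, satisfy*

$$|\partial^rH(P)|\lesssim|P|^{j-\omega-r}\ell(|P|)\quad(P\neq0),\qquad|\partial^rR_\gamma(p)|\lesssim\langle p\rangle^{\omega+2+r}\quad(\text{all }p). \tag{3.3}$$

*These derivatives converge pointwise as $\Lambda\to\infty$. They tend to zero if $\gamma$ contains the marked line.*

*Proof.* Decompose the integral for $H$ smoothly into dyadic shells $|l|\approx u\ge1$.

For $u|P|\le1$, the $r$-th derivative of the bracket in (3.2) is $\lesssim u^r(u|P|)^{\max(j-\omega-r,0)}$, and the rest of the shell integral is $\lesssim u^{\omega-j}$. These shells sum to the stated bound.

For $u|P|>1$, integration by parts in $l$ gains any power of $(u|P|)^{-1}$ for the exponential. The polynomial terms give $|P|^{a-r}u^{a+\omega-j}$ with $a+\omega-j<0$. Both sums are $\lesssim|P|^{j-\omega-r}$.

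For $R_\gamma$, write

$$\frac{R_\gamma}{\varphi}=\int e^{il\wedge P}\kappa_\gamma\Big(I-\sum_jI_j\Big)+\sum_j\Big[-\int e^{il\wedge P}(1-\kappa_\gamma)I_j+(1-\rho(P))\int e^{il\wedge P}I_j+\rho(P)\sum_{a<j-\omega}\int\frac{(il\wedge P)^a}{a!}I_j\Big].$$

By (3.1), the first integrand is $\lesssim\langle p\rangle^{\omega+3}|l|^{-7}$. A derivative costs at most a factor $|l|$, so after $r\le2$ derivatives this integral is $\lesssim\langle p\rangle^{\omega+r}$.

The second integral runs over $1\le|l|\le12\langle p\rangle$. It is $\lesssim\langle p\rangle^{\omega+2}$, and a derivative costs at most $\langle p\rangle$.

In the third term $|P|\ge1$, so integration by parts bounds it and its derivatives by $\langle p\rangle^j$. The fourth term converges absolutely and obeys the same bound.

The limits follow by dominated convergence. If the marked line is present, $I$ vanishes at fixed $(l,p)$ once $\Lambda$ is large. ∎

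### 3.2 Counter terms

Consider the unmarked critical cycles with $E\le4$. Let $T_\gamma^0$ be $T_\gamma$ at $P=0$. Let $T^{\rm MS}_\gamma$ be the same expression, with the UV cutoff replaced by dimensional regularization and the finite part taken at $d=4$. The tensor $t$ is extended by zero to the extra dimensions. We define

$$V_{\rm ct}=\sum_{\gamma\ \rm planar}\big(T^{\rm MS}_\gamma-T^0_\gamma\big)+\sum_{\gamma\ \text{of type }(2|2)}\mathbf 1_{P=0}\,\big(T^{\rm MS}_\gamma-T^0_\gamma\big). \tag{3.4}$$

Type $(2|2)$ means two legs on each face, and the usual symmetry factors are understood.

The second sum in (3.4) is a notation for a local mass term. Its vertex contributes to a graph only if momentum conservation forces $P=0$. This happens exactly when one face is closed off by a piece without sources (compare [15]). These pieces sum to the regularized expectation $\langle A_\rho\star A_\sigma\rangle$. The second sum therefore acts as

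$$u_{\mu\nu\rho\sigma}\langle A_\rho\star A_\sigma\rangle\int A_\mu A_\nu$$

with a constant tensor $u$. This reading is compatible with (2.4), because a piece without sources cannot contain an insertion of ghost number one.

**Lemma 2.** *Let $T'$ be the sum of $T_\gamma$ over the marked critical cycles. Consider the planar part of $T'-sV_{\rm ct}$, and the value at $P=0$ of its part with at least two legs on each face. The coefficients of both tend to zero as $\Lambda\to\infty$. Moreover, for bounded $t$ the divergent part of (3.4) has the form stated in Theorem 1.*

*Proof.* We compare with the commutative $U(N)$ theory obtained from (2.1) by replacing star products with matrix products. Its cycles have the same integrands $I$, without phases and with one colour trace for each face. We keep the IR cutoff $1-\rho(k)$, so that all one-loop functions are smooth in $p$.

Let $\Gamma$ be the one-loop 1PI functional, $\Gamma_\Omega$ its part with one $\Omega$ leg, and $\mathcal C[\chi]$ the sum of the one-loop 1PI graphs through a marked line $\chi$. Take only four-dimensional external fields $A$ and $c$. The one-loop 1PI part of (2.4), without counter terms, reads

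$$s\Gamma+\frac{\delta S}{\delta\Phi}\cdot\Gamma_{\Omega^\Phi}=-\mathcal C[\rho]-\mathcal C[1-\rho(\cdot/\Lambda)] .$$

Here the Jacobian vanishes because the adjoint generators are traceless. In dimensional regularization the same identity holds without the last term.

By (2.3) and the remark after it, $\Gamma_\Omega$ is UV convergent. In $\mathcal C[\rho]$ the loop momentum is bounded. Subtracting the two identities therefore gives

$$s(\Gamma^{\rm MS}-\Gamma)=\mathcal C[1-\rho(\cdot/\Lambda)]+o(1). \tag{3.5}$$

The operator $s$ preserves the number of $A$'s plus derivatives, so we may keep just the Taylor terms in which this number is at most four. For large $N$ the colour structures are linearly independent, so (3.5) holds for each of them separately. Since $s\operatorname{Tr}A=\operatorname{Tr}\partial c$, terms with a one-leg face do not contribute to the structures in the lemma. As $s$ acts in the same way on traces and on integrated star products, the first claim follows.

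The Taylor coefficients of $\Gamma$ have the form $a_2\Lambda^2+a_1\ln\Lambda+a_0+o(1)$. Those on the right of (3.5) contain no logarithm, since there $\Lambda\le|l|\le2\Lambda$. The coefficient of $\ln\Lambda$ in $\Gamma$ is thus gauge invariant. This excludes terms of type $(2|2)$ and the terms $\operatorname{Tr}A_\mu A_\nu$.

A factor $t$ lowers the degree of a cycle by two. Hence the remaining divergences are independent of $t$ and $O(4)$ invariant. They are therefore multiples of $\Lambda^2A^2$ and $\ln\Lambda\,F^2$. ∎

### 3.3 The non-planar singularities

We now rearrange $V_{\rm ct}$ without changing it. Let $V_{\rm fin}=\sum\rho(P)T^{\rm MS}_\gamma$, summed over the cycles in (3.4). Define $V_{\rm np}$ by

$$V_{\rm ct}=V_{\rm fin}-\sum_\gamma T_\gamma+V_{\rm np}, \tag{3.6}$$

where the sum runs over all unmarked critical cycles. The planar terms cancel in $V_{\rm np}$, so

$$V_{\rm np}=\sum_{\alpha,\beta}\int_PO_\alpha(P)H_{\alpha\beta}(P)O_\beta(-P).$$

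Each $O_\alpha$ is a star monomial in $A$ and its derivatives. We absorb the coupling constants into these monomials, with at least one factor $g$ in each.

Let $d_\alpha\ge1$ be the number of fields plus derivatives in $O_\alpha$. Since $d_\alpha+d_\beta=E+j$, Lemma 1 gives

$$|\partial^rH_{\alpha\beta}(P)|\lesssim|P|^{d_\alpha+d_\beta-4-r}\ell(|P|),\qquad H_{\alpha\beta}(P)=0\ \text{ for }|P|\ge2 . \tag{3.7}$$

We may also put $H_{\alpha\beta}(0)=0$. For $j>\omega$ this holds by (3.2), and for type $(2|2)$ by (3.4). In all other cases one face has a single leg, and no line carries zero momentum.

We represent $V_{\rm np}$ by vertices $\int\sigma_\alpha O_\alpha$, with formal Gaussian fields $\sigma_\alpha$ of covariance $-2H$. Their lines are counted as soft. The non-planar singularities are thus kept in the theory, but moved into its IR part.

## 4 Higher loop calculations

### 4.1 The ultraviolet region

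We first integrate over the hard lines. The fields $X$ enter the vertices only as $\partial X$ or inside a commutator. For a soft $X$ leg of momentum $k$ we write

$$\sin\frac{k\wedge p}2=\frac{k\wedge p}2\,\operatorname{sinc}\frac{k\wedge p}2 ,$$

and regard $\partial X$ as the external field. This raises the degree of the vertex by at most one, so the leg has effective weight $n-1$.

Call a vertex a *loop vertex* if its legs are $E$ gauge fields and possibly $c$ or $\sigma$, and if its $r$-th derivatives are $\lesssim\langle p\rangle^{6-E+r}$ for $r\le2$. Examples are $V_{\rm fin}$, $\sigma_\alpha O_\alpha$ and $R_\gamma$. With $w(\sigma)=0$, each loop vertex lowers the bound (2.3) by $2n-2$.

A *hard kernel* is an amputated connected function built from hard lines and the vertices

$$V,\qquad V_J,\qquad\Omega s\Phi,\qquad V_{\rm fin},\qquad\sigma_\alpha O_\alpha,\qquad-T_\gamma .$$

If it contains the hard marked line, the marked critical cycles are subtracted as well.

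**Lemma 3.** *For bounded $t$, the hard kernels and their derivatives up to second order are bounded on compact sets of momenta, uniformly in $\Lambda$. They converge pointwise as $\Lambda\to\infty$ at fixed $t$. Those containing the marked line tend to zero.*

*Proof.* Consider a graph without vertices $-T_\gamma$. As usual, these vertices produce the sum over all families of vertex-disjoint critical cycles, each cycle of the family being replaced by $-T_\gamma$. In each term insert $1=\kappa_\gamma+(1-\kappa_\gamma)$ for every remaining critical cycle.

On the support of $\kappa_\gamma$, every line of $\gamma$ has a larger momentum than every leg of $\gamma$. If two distinct cycles share a vertex, each has a line that is a leg of the other. Their functions $\kappa$ then have disjoint supports. Consequently the subtracted graph equals

$$\sum_{\mathcal F}\int\ \prod_{\gamma\in\mathcal F}R_\gamma\prod_{\gamma'\text{ disjoint from }\mathcal F}(1-\kappa_{\gamma'})\cdot(\text{remaining lines and vertices}). \tag{4.1}$$

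Here $\mathcal F$ runs over the families of vertex-disjoint critical cycles, $\gamma'$ runs over critical cycles, and the integral is over the loop momenta of the contracted graph.

Let $p'$ and $l'$ be the leg and loop momenta of $\gamma'$. The factor $1-\kappa_{\gamma'}$ and its derivatives are $\lesssim(\langle p'\rangle/\langle p',l'\rangle)^K$ for any $K$. A derivative with respect to an external momentum costs at most one power of the largest momentum in the graph, even if it acts on a phase.

The differentiated integrand is therefore bounded by a product of powers of brackets $\langle\cdot\rangle$ of linear functions of the momenta. By Weinberg's theorem [16], such a product is integrable if its degree along every non-zero subspace of loop momenta, including the dimension of that subspace, is negative. To allow for two derivatives, we show that the undifferentiated degree is at most $-3$.

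The lines whose momenta vary along the subspace form a subgraph without bridges. The degree is at most the sum of the degrees of its components. There are four cases.

- The component has at least two loops, or contains a loop vertex. By (2.3), its degree is at most $6-2n\le-4$.
- It has one loop and a leg other than $A$ or $c$. A leg $\bar c$, $\Omega^A$ or $\Omega^c$ has weight at least $2n+2$. A leg $X$ or $\Omega^X$ has effective weight at least $n-1$, and comes either with a second such leg or with the gain $n+2$ noted after (2.3). The degree is again at most $6-2n$.
- It is a cycle with at least seven gauge legs. Its degree is at most $-3$.
- Otherwise, by conservation of ghost number, it is a critical cycle $\gamma'$ disjoint from $\mathcal F$. Its legs stay fixed, so the factor $1-\kappa_{\gamma'}$ lowers its degree by $K$.

Thus (4.1) and its first two derivatives have an integrable bound that is independent of $\Lambda$. Dominated convergence and Lemma 1 give the limits. A marked line either supplies the factor $1-\rho(k/\Lambda)\to0$, or lies in a factor $R_\gamma\to0$. ∎

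The same proof applies if further loop vertices are inserted.

### 4.2 The infrared region

It remains to integrate over the soft lines. We give the soft fields $\phi_a$ the IR dimensions

| field | $\partial X,\ \partial\bar c,\ \partial b$ | $c$ | $A$ | $\sigma_\alpha$ | $\Omega_a$ |
|---|---|---|---|---|---|
| $d$ | $1$ | $2$ | $3$ | $d_\alpha$ | $4-d_a$ |

The last column is needed only for the soft marked line. There $\Omega_a$ couples to $s\phi_a$ for $\phi_a\in\{A,c,\partial\bar c,\partial X\}$, and we work to first order in these vertices.

Let $\mathsf C$ denote the matrix of all soft propagators, including the $\sigma$ lines and the soft marked line. By Section 2.2 and (3.7), it is supported in $|k|\le2$ and satisfies

$$|\partial^r\mathsf C_{ab}(k)|\lesssim|k|^{d_a+d_b-4-r}\ell(|k|),\qquad r\le2. \tag{4.2}$$

Lines of identically zero momentum do not contribute. For the marked line this is because $\int s\phi_a=0$. Each field $\phi_a$ has parity $(-1)^{d_a}$.

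Let $W^\lambda$ be the effective interaction obtained from the hard kernels by integrating with the covariance $(1-\rho(k/\lambda))\mathsf C$. At $\lambda=2$ it consists of the hard kernels. As $\lambda\to0$, its terms without legs give the Green functions. It obeys Polchinski's equation [17],

$$\partial_\lambda W=\frac12\,\frac{\delta}{\delta\phi}\,\dot{\mathsf C}\,\frac{\delta}{\delta\phi}W-\frac12\,\frac{\delta W}{\delta\phi}\,\dot{\mathsf C}\,\frac{\delta W}{\delta\phi}. \tag{4.3}$$

Here $\dot{\mathsf C}$ is the $\lambda$ derivative of the covariance. It is supported in $\lambda\le|k|\le2\lambda$.

Kernels without sources conserve momentum, and we remove their delta function. Those with fewer than two legs never enter the right side of (4.3). In kernels with sources, denoted by $W_J$, the delta function is absorbed by a source. For any kernel let $d$ be the sum of the dimensions of its legs.

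**Lemma 4.** *One can choose bounded $t_N(\varepsilon,\Lambda)$ such that, for every $K$ and all momenta $|p_i|\le K\lambda$,*

$$|\partial^rW^\lambda|\lesssim\lambda^{4-d-r}\ell(\lambda)\quad(r\le2),\qquad|W_J^\lambda|\lesssim\lambda^{1-d}\ell(\lambda)\quad(d\ge1). \tag{4.4}$$

*For the terms with sources and no legs, $|\partial_\lambda W_J^\lambda|\lesssim\ell(\lambda)$.*

*Proof.* Define the order of a term as its power of $g$ plus its number of sources and of vertices $\Omega_as\phi_a$. Every vertex has positive order, so at each order the number of legs is bounded.

We use induction upwards in the order and, at fixed order, downwards in the number of legs. The right side of (4.3) then contains only kernels that have already been estimated. Inserting (4.2) and (4.4), with a factor $\lambda^4$ for each momentum integration, gives

$$|\partial_\lambda\partial^rW^\lambda|\lesssim\lambda^{3-d-r}\ell(\lambda),\qquad|\partial_\lambda W_J^\lambda|\lesssim\lambda^{-d}\ell(\lambda). \tag{4.5}$$

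For $W_J$, and for $W$ with $d+r\ge4$, integrate (4.5) down from $\lambda=2$ and use Lemma 3. This gives the claimed bounds.

For $d+r\le3$ we first consider zero momenta. If $d+r=3$, the value there vanishes by parity. What remains is $r=0$ with two legs of dimension one.

The fields $\partial\bar c$ and $\Omega_A$ cannot occur in such a kernel. They have ghost number $-1$, no field of dimension one has positive ghost number, and the total must be $0$ or $1$.

The field $\partial b$, and any $\sigma_\alpha$ with $d_\alpha=1$, enters only through a bilinear vertex whose other leg has dimension three. That leg must be contracted by a line of zero momentum, so the kernel vanishes.

Only the kernel with legs $\partial X,\partial X$ is left, and by ghost number it contains no marked line. At order $g^N$ the constant $t_N$ enters it additively, and enters no other kernel with legs at that order. By (4.5), its $\lambda$ derivative is $\lesssim\lambda\ell(\lambda)$. Hence there is a bounded $t_N$ such that

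$$\lim_{\lambda\to0}W^\lambda_{\partial X\,\partial X}(0)=0 . \tag{4.6}$$

Integrating up from $\lambda=0$ then gives $|W^\lambda_{\partial X\partial X}(0)|\lesssim\lambda^2\ell(\lambda)$.

Taylor's formula in $p$, with the bounds already obtained for $d+r=4$, extends (4.4) to $d+r\le3$ and all $|p_i|\le K\lambda$. ∎

As $(\varepsilon,\Lambda)\to(0,\infty)$, the propagators $\mathsf C(k)$ converge with their derivatives for $k\neq0$. The hard kernels are polynomials in the $t_N$, with coefficients that converge by Lemma 3. Every integral in the preceding induction has a uniform integrable bound. Repeating the induction with dominated convergence shows that all $t_N$ and all Green functions converge. This proves part 1 of Theorem 1. The same argument gives convergence as $\Lambda\to\infty$ at fixed $\varepsilon$.

A source for $A_\rho\star A_\sigma$ counts as a loop vertex, so $\langle A_\rho\star A_\sigma\rangle$ converges as well. Together with Lemma 2, this proves part 3.

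### 4.3 The Slavnov–Taylor identity

We must show that the right side of (2.4) tends to zero. By part 1 we may take $\Lambda\to\infty$ first and then $\varepsilon\to0$. Split the insertion as

$$s_{\rho(\cdot/\varepsilon)}V_{\rm tot}+\big(s_{1-\rho(\cdot/\Lambda)}V_{\rm tot}-T'\big)+\big(T'-sV_{\rm ct}\big). \tag{4.7}$$

The first term is the soft marked line, which was included in Section 4.2. Its propagator tends to zero for every $k\neq0$, and the contribution is linear in it. By the convergence argument just given, this term tends to zero.

For the other two terms fix $\varepsilon$. A graph is then an integral, over a compact domain, of hard kernels joined by soft lines. Ordinary soft lines are bounded. A $\sigma$ line with a one-leg face carries the momentum of another line, so $|P|\ge\varepsilon$ and it is bounded too. Every other $\sigma$ line has $d_\alpha+d_\beta\ge4$ and is at most logarithmically singular. The product of the soft lines thus has a bound, uniform in $\Lambda$, that lies in $L^r$ for every $r<\infty$.

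In the second term of (4.7), one hard kernel contains the marked line with its subtractions. This kernel tends to zero by Lemma 3, and so does the graph.

The third term is a single insertion, with three kinds of contributions.

- Its planar part tends to zero by Lemma 2.
- Suppose its face momentum vanishes identically. If one face has a single leg, the graph is zero. Otherwise Lemma 2 applies again.
- Suppose $P$ does not vanish identically. Then only $T'$ contributes, and we treat it as two loop vertices joined by a $\sigma$ line. By Lemma 1, this line tends to zero for $P\neq0$. If one face has a single leg, then $|P|\ge\varepsilon$. Otherwise $E\ge3$, and the line is $\lesssim|P|^{-1}\ell(|P|)$, which is square integrable. In both cases dominated convergence applies.

Hence $\langle sV_J\rangle\to0$, and Theorem 1 is proved. ∎

### 4.4 The model without higher derivatives

We now prove Theorem 2. Put $U=(B+\bar B)/2$, so that $V$ contains the vertex $gm^2U_{\mu\nu}\,A_\mu\times A_\nu$. Fix $q\neq0$ and let $\varepsilon\le\varepsilon_0\ll|q|$.

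**Reduction to one-loop functions.** Keep the counter terms fixed and apply $\varepsilon\partial_\varepsilon$ to $\Pi(q)$. This cuts one line and confines its momentum to the shell $\varepsilon\le|k|\le2\varepsilon$. The rest of the graph is a chain of 1PI pieces. Up to cutoff functions, the integrand on the shell therefore consists of the terms

$$C(k)\Gamma_4,\qquad C(k)\,\Gamma_3\,C(q\pm k)V_3,\qquad C(k)\,V_3(C\Sigma C)(q\pm k)V_3,\qquad(C\Sigma C)(k)\,\mathcal T. \tag{4.8}$$

Here $\Sigma,\Gamma_3,\Gamma_4$ are one-loop 1PI functions including counter terms, $V_3$ is a cubic vertex, and $\mathcal T$ is the tree amplitude with momenta $\pm k,\pm q$.

Every vertex of $V$ vanishes when one of its leg momenta does. Hence $V_3=O(k)$ and $\mathcal T=O(k^2)$. The propagator $C(k)$ is $O(k^{-4})$ between two $X$'s, $O(k^{-2})$ for $c\bar c$, and $O(k^{-1})$ if one end is $A$.

**Bounds on the one-loop functions.** Split the inner loop integral smoothly into a bounded region and a region of large $l$.

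In the bounded region each line gains a factor of its momentum at both ends. Only $XX$ lines remain singular, like $|l|^{-2}$. At most three lines can be soft at the same time, so this region contributes $O(\varepsilon^{-2})$. Its contribution to $\Sigma(q\pm k)$ is $O(1)$. The same is true for $\Sigma_{XX}(k)$, which contains at most one $XX$ line.

For large $l$ we expand the sines. Terms with identically vanishing face momentum are bounded remainders plus polynomials times Moyal phases. The coefficients of these polynomials depend on $\Lambda$ but not on $\varepsilon$, and we group them with the counter terms. As in Lemma 1, the other terms are $O(|P|^{-\omega})$ if their degree $\omega$ is positive, logarithmic if $\omega=0$, and bounded if $\omega<0$.

To bound $\omega$, assign $-2$ to each $X$ end of a line and $-1$ to every other end. Because $A$ lines are transverse, we may use

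$$\Delta X=-\partial^2X-2gA_\mu\times\partial_\mu X-g^2A_\mu\times(A_\mu\times X). \tag{4.9}$$

For an external $X$ this factor has degree zero in $l$. So each vertex, with its two line ends, contributes at most $-1$, and at most $-2$ if it carries two external $X$'s. Thus $\omega\le3$ always, and $\omega\le2$ if there are two external $X$'s. All one-loop functions are therefore $O(\varepsilon^{-3})$, and $\Gamma_4$ is $O(\varepsilon^{-2})$ if both soft legs are $X$'s.

Now consider $\Sigma_{XX}(k)$. Graphs without the vertex $UAA$ carry an explicit factor $k^2$ by (4.9), and are $O(1)$. Graphs with one such vertex contain a mixed propagator and converge. There remains the graph with two such vertices.

The angular average of $U_{\mu\nu}U_{\rho\sigma}\pi_{\mu\rho}(l)\pi_{\nu\sigma}(l)$ is $\frac12U_{\mu\nu}U_{\mu\nu}$. The logarithmic part of this graph is therefore

$$-g^2m^4\int_{|l|>1}\frac{d^4l}{(2\pi)^4}\,\frac{2-2\cos(l\wedge k)}{l^4}.$$

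For large $\Lambda$ its non-planar term gives

$$\Sigma_{UU}(k)=\frac{g^2m^4}{4\pi^2}\ln\frac1{|k|}+O(1). \tag{4.10}$$

This is the logarithm found in the $BB$ function in [8].

The shell has volume $O(\varepsilon^4)$. Inserting these bounds in (4.8) shows that every contribution is $O(\varepsilon^{-2})$, except for (4.10) in the last term. Each polynomial vertex contributes its coefficient times a function that is $O(\varepsilon^{-2})$ and independent of $\Lambda$ for large $\Lambda$.

**The leading term.** By (2.2),

$$C_{UU}(k)=-\frac{Q(k)}{2k^4}+O(1),\qquad Q_{\mu\nu,\rho\sigma}=\tfrac12(\pi_{\mu\rho}\pi_{\nu\sigma}-\pi_{\mu\sigma}\pi_{\nu\rho}).$$

The leading correction to the soft line is thus

$$\delta C=-\eta^2\,C\Sigma C=-\frac{g^2m^4}{16\pi^2}\,\eta^2\,\frac{\ln(1/|k|)}{k^8}\,Q(k).$$

For a soft $U$, the first two terms of (4.9) are $O(k^2)$. The third is $O(k)$ but contains two gauge fields. Hence the vertices from $\bar B\Delta^2B$ contribute $O(k^3)$ to $\mathcal T$. At order $k^2$ only the exchange of $A$ between two vertices $UAA$ survives, and it gives

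$$\Pi_{\mu\rho}(q)\simeq-4g^2m^4\int\frac{d^4k}{(2\pi)^4}\,(k\wedge q)^2\,\delta C_{\mu\nu,\rho\sigma}(k)\,G_{\nu\sigma}(q).$$

Let $x$ and $y$ be the components of $k/|k|$ along the orthogonal directions $q$ and $\theta q$. Then

$$(k\wedge q)^2=\theta^2k^2q^2y^2,\qquad Q_{\mu\nu,\rho\sigma}(k)\,\pi_{\mu\rho}(q)\pi_{\nu\sigma}(q)=1+2x^2 .$$

The average of $y^2(1+2x^2)$ over $S^3$ is $\frac14+\frac1{12}=\frac13$. The transverse trace is therefore

$$\frac{g^4m^8\theta^2}{96\pi^4f(q^2)}\int_\varepsilon^{\varepsilon_0}\frac{dk}{k^3}\,\big(1-\rho(k/\varepsilon)\big)^2\ln\frac1k .$$

Up to $O(\varepsilon^{-2})$, this is the first term of (2.5).

**Counter terms cannot remove it.** Integrate the shell estimates from $\varepsilon_0$ down to $\varepsilon$. The bounded $\varepsilon$ dependence of the one-loop counter terms changes the initial value at $\varepsilon_0$ by bounded multiples of one-loop graphs. In $\Gamma^{(2)}$ these are polynomials plus $O(1)$, and the two-loop counter terms are polynomials too. After contraction with the external legs (2.2) and with $\pi(q)$, all polynomials take the form $Z(q)/(q^2)^5$.

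Apart from these terms and the leading term, we have obtained

$$z_0(\Lambda)+\sum_iz_i(\Lambda)\,y_i(\varepsilon)+O(\varepsilon^{-2}).$$

The sum is finite, $y_i=O(\varepsilon^{-2})$, and the error is uniform for large $\Lambda$. The $z_i$ may diverge. Choose a linear functional on functions of $\Lambda$ that restricts to a generalized limit on those that are bounded at infinity. Applying it turns the $z_i$ into constants and gives (2.5).

Finally, $(q^2)^5q^4/(q^4+m^4)$ is not a polynomial. So some finite linear combination of evaluations at non-zero momenta annihilates every $Z_\varepsilon/(q^2)^5$ but not the first term of (2.5). This combination diverges as $\varepsilon\to0$, which proves Theorem 2. ∎

## 5 Discussion

The divergence (2.5) comes from an open auxiliary line that starts and ends on a field strength. The ghosts $\psi,\bar\psi$ form only closed loops, so they cannot cancel it. The leading term has a pole at $q^4=-m^4$, so it is not a renormalization of any operator $F\Delta^jF$. The action of Vilar et al. [6] reduces to (2.1) with $M=\infty$ and $t=0$ when its algebraic fields are eliminated, and in that form it is covered by Theorem 2.

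The higher derivative term confines the primitive divergences to one-loop graphs with external gauge fields. Their non-planar singularities remain in the Green functions, but the $1/p^2$ damping makes them integrable in every larger graph. The auxiliary fields then need only the finite normalization (4.6). No non-local counter term and no breaking of gauge invariance is required.

Theorem 1 concerns Euclidean perturbation theory at fixed $M$ and $\theta$. The propagator has complex poles, as it already does for $M=\infty$, and we make no claim about unitarity or about the limit $\theta\to0$. The threshold $n\ge5$ comes from the estimates in Lemma 3, and the cases $1\le n\le4$ remain open. So does $U_\star(N)$, where the auxiliary fields do not couple only through their gradients.
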